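# Sharp phase transition and surface-order frustration in SINR networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the signal-to-interference-plus-noise ratio (SINR) graph of a Poisson wireless network in dimension $d\ge2$, with infinite-range interference and unlimited relaying. We prove that connection probabilities decay exponentially throughout the subcritical phase, with or without fading. With fading, including Rayleigh fading, we also treat the entire supercritical phase. The infinite component is unique, percolation occurs in slabs, and the probability that atypically many users are cut off decays at surface order. The proof includes a Grimmett–Marstrand theorem for finite-range models without positive association.

## 1. Introduction

Hirsch, Jahnel, Keeler and Patterson [14] ask how unlikely it is that many users of a relay network with interference are *frustrated*, that is, unable to communicate. They answer this for mobile users, one relay per message and a bounded window, as the density tends to infinity. We consider static users, any number of relays, fixed density and interference strength, and a growing window. The answer is then governed by a percolation transition, and the main task is to show that this transition is sharp.

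### The model

The users form a Poisson process $X$ of intensity $\lambda>0$ in $\mathbb R^d$, $d\ge2$. Fix a noise level $N>0$ and an interference factor $\gamma>0$. User $y$ receives power $P_{xy}=F_{xy}\,\ell(|x-y|)$ from user $x$, and
$$\mathrm{SINR}(x\to y)=\frac{P_{xy}}{N+\gamma\sum_{z\in X\setminus\{x,y\}}P_{zy}}.$$
The *SINR graph* at threshold $\tau>0$ joins $x$ and $y$ if the SINR exceeds $\tau$ in both directions.

We assume that the path loss $\ell:[0,\infty)\to(0,1]$ has Lipschitz logarithm and satisfies $\ell(r)\le C(1+r)^{-\alpha}$ for some $\alpha>d$. Examples are $\min(1,r^{-\alpha})$ and $(1+r)^{-\alpha}$. For these, $\alpha>d$ is exactly the condition for finite interference. We consider two cases.

- **No fading:** $F_{xy}\equiv1$. This is the classical model of [7, 8].
- **Fading:** the $F_{xy}$ are i.i.d. over ordered pairs, with a log-concave density $f$ on $(0,\infty)$ satisfying $f(t)\ge c\min(t,1)^Ce^{-Ct}$. This includes Rayleigh, Rice and Nakagami-$m$ fading ($m\ge1$).

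The model is stationary and ergodic. Let $\theta(\tau)$ be the fraction of users in infinite components, and let $\tau_c=\sup\{\tau:\theta(\tau)>0\}$. Put $\Lambda_n=[-n,n]^d$. Let $\Phi_n$ be the fraction of users in $\Lambda_n$ that lie outside the largest component of the subgraph induced on $\Lambda_n$. These are the frustrated users.

### Results

**Theorem 1.** *With or without fading, $0<\tau_c\le1/(2\gamma)$. For every $\tau>\tau_c$ there is $c>0$ such that, for all large $n$,*
$$\mathbb P(\Lambda_1\leftrightarrow\mathbb R^d\setminus\Lambda_n)\le e^{-cn}.$$

**Theorem 2.** *With fading, the following hold for every $\tau<\tau_c$.*

*(a) Almost surely there is exactly one infinite component.*

*(b) For some $R$, the subgraph induced on $\mathbb R^2\times[-R,R]^{d-2}$ percolates. Moreover, $\mathbb P(\Lambda_n\not\leftrightarrow\infty)\le e^{-cn^{d-1}}$ for some $c>0$ and all large $n$.*

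*(c) Almost surely $\Phi_n\to1-\theta(\tau)$. For every $b\in(1-\theta(\tau),1)$ there are $c,C>0$ such that, for all large $n$,*
$$e^{-Cn^{d-1}}\le\mathbb P(\Phi_n>b)\le e^{-cn^{d-1}}.$$

Thus mass frustration has a surface cost, whereas in [14] the cost is proportional to the number of users. We do not prove Theorem 2 without fading, and we do not identify the constant in (c).

### Previous results

Without interference and fading the model is Gilbert's graph, for which Penrose and Pisztora [19] proved surface-order estimates.

With interference, Dousse, Baccelli and Thiran [7] proved a degree bound and percolation for compactly supported $\ell$. Dousse, Franceschetti, Macris, Meester and Thiran [8] proved that a supercritical planar Gilbert graph still percolates for sufficiently small $\gamma$. Jahnel and Tóbiás [16] extended this to all dimensions and proved the bound $\tau_c\le 1/(2\gamma)$ without fading. Vaze [21] studied percolation with fading at small thresholds. To my knowledge, neither phase had been controlled up to the critical point.

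Subcritical sharpness is known for some finite-range models without positive association, notably bounded Cox models [15]; see also [13]. Both halves of sharpness are known for Gaussian level sets [9, 20], and supercritical sharpness is known for Bernoulli percolation on all transitive graphs [6]. These supercritical proofs, like that of Grimmett and Marstrand [12], use the FKG inequality.

### Method

An added user is both a relay and an interferer, so the FKG inequality is unavailable. Interference has infinite range, and degrees are bounded, so edges cannot be inserted freely.

Section 2 proves sharpness for general finite-range models with independent noise. Sections 3 and 4 place such a model between two SINR graphs with arbitrarily close thresholds. Section 5 deduces the theorems. Comparison with a noisy finite-range model follows the strategy of [9, 20], and the comparison of pivotal probabilities goes back to [1].

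### Standard tools

**(T1)** [18] If an algorithm determines an event $\mathcal A$ by querying independent variables $\omega_v$, then
$$\operatorname{Var}1_{\mathcal A}\le\sum_v\mathbb P(\omega_v\text{ is queried})\,\mathbb P(\text{resampling }\omega_v\text{ changes }1_{\mathcal A}).$$

**(T2)** [10, Lemma 3.1] Let $f_n:[a,b]\to[0,1]$ be increasing and differentiable, with $f_n\to0$ and $f_n'\ge cnf_n/\sum_{k<n}f_k$. Then $f_n$ decays exponentially at each point of $[a,b)$.

**(T3)** [17] A site percolation with fixed range of dependence, whose marginals are close enough to 1, dominates Bernoulli percolation with any prescribed parameter below 1.

**(T4)** Given $\varepsilon>0$, Bernoulli site percolation with parameter close enough to 1 has the following properties.

- It percolates in $\mathbb Z^2$.
- A cube of side $n$ misses the infinite cluster with probability at most $e^{-cn^{d-1}}$.
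- In a box with side ratios at most 2, any two sites are connected inside the box with probability at least $1-\varepsilon$.
- A cube of large side $n$ contains a cluster of density at least $1-\varepsilon$, except with probability at most $e^{-cn^{d-1}}$.

The first three are Peierls estimates. The last is [5, Theorem 1.1].

**(T5)** Suppose that a probability measure $\mu$ on a convex set has Poincaré constant $C_P$, and that $E'$ contains the Euclidean $h$-neighbourhood of $E$. Testing with $(1-\operatorname{dist}(\cdot,E)/h)_+$ gives
$$\mu(E'\setminus E)\ge C_P^{-1}h^2\mu(E)(1-\mu(E')).$$
Log-concave laws on $\mathbb R$ have finite $C_P$ [2]. The uniform law on $[0,L]$ has $C_P\le L^2$. Taking products preserves $C_P$.

## 2. Finite-range models without positive association

We consider graphs whose vertices are assigned to *cells* $v\in\mathbb Z^d$, finitely many to each. Distances between cells are in the sup norm, and cells at distance at most 1 are *adjacent*. Write $B_r(S)$ for the $r$-neighbourhood of a set $S$ of cells, $B_r=B_r(0)$, and $\partial B_r=B_r\setminus B_{r-1}$.

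A *local graph* $\Gamma$ is built in a translation-covariant way from i.i.d. variables $(\xi_v)$, so that:

- edges join only vertices in adjacent cells;
- the subgraph induced on any set $S$ of cells is a function of $\xi$ on $B_1(S)$;
- the law of $\Gamma$ is invariant under the symmetries of $\mathbb Z^d$.

To *close* a cell is to delete its vertices. The graph $\Gamma_t$ is obtained by closing cells independently with probability $t$.

Give each cell one extra *virtual* vertex, which is never deleted. The *hub* $(v,j)$ joins all pairs of vertices in $B_j(v)$, including virtual ones. For a sequence $q=(q_j)_{j\ge1}$, the graph $\Gamma\oplus q$ is obtained by adding each hub $(v,j)$ independently with probability $q_j$. For a number $\eta$, the graph $\Gamma\oplus\eta$ uses only hubs of radius 4, each with probability $\eta$.

A *connection event* is an event $\{S\leftrightarrow S'\text{ in }W\}$, where $W$ is a finite box of cells and $S,S'\subset W$ are disjoint. Write $\Gamma\preceq\Gamma'$ if every connection event is at least as likely for $\Gamma'$ as for $\Gamma$. For locally finite graphs, percolation of $\Gamma$ then implies percolation of $\Gamma'$.

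A graph is *well connected* if for every $\varepsilon>0$ there are $m\le r$ such that
$$\mathbb P(B_m(z)\leftrightarrow B_m(z')\text{ in }W)\ge1-\varepsilon$$
for all large cubes $W$ and all disjoint boxes $B_r(z),B_r(z')\subset W$.

**Theorem 3.** *Let $\Gamma$ be a local graph and $0<t<1$.*

*(a) If $\Gamma_t$ does not percolate, then $\mathbb P(0\leftrightarrow\partial B_n\text{ in }\Gamma_{t'})$ decays exponentially for every $t'\in(t,1)$.*

*(b) If $\Gamma_t$ percolates, then $\Gamma_t\oplus\eta$ is well connected for every $\eta>0$.*

We first record a bound valid with or without hubs. If cells are closed with probability $t$, then for a connection event $\mathcal A$ and a finite set $D$,
$$\mathbb P(\mathcal A\text{ holds, but fails when }D\text{ is closed})\le\min(t,1-t)^{-|D|}\sum_{u\in D}\mathbb P(u\text{ is pivotal}).\tag{1}$$
Indeed, closing the cells of $D$ one at a time reaches a pattern in which some cell is pivotal. Every pattern has probability at least $\min(t,1-t)^{|D|}$.

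### Proof of Theorem 3(a)

We follow [10]. Let $\vartheta_n(r)=\mathbb P(0\leftrightarrow\partial B_n\text{ in }\Gamma_r)$ for $r\in[t,t']$, with $\vartheta_0=1$. Let $\omega_v$ consist of $\xi_v$ and the closing bit of $v$.

Suppose that resampling $\omega_v$ changes the event. Then in one of the two configurations the event holds but fails when $B_1(v)$ is closed. By (1) and Russo's formula, the resampling probabilities in (T1) sum to at most $-C\vartheta_n'$.

Choose $k$ uniformly in $\{1,\dots,n\}$ and explore the components meeting $\partial B_k$ inside $B_n$. A variable is queried only if a cell within distance 2 lies in, or is connected to, $\partial B_k$. This has probability at most $Cn^{-1}\sum_{k<n}\vartheta_k$. Since $1-\vartheta_n\ge t$, (T1) gives
$$-\vartheta_n'\ge cn\vartheta_n\Big/\sum_{k<n}\vartheta_k.$$
Apply (T2) in the variable $1-r$. ∎

### A substitute for FKG

The next lemma is a version of an inequality of Bollobás and Riordan [3, Section 3]. We include a short proof for general spaces.

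**Lemma 4.** *Let $\omega_1,\dots,\omega_n$ be i.i.d., each taking a special value $*$ with probability $p\in(0,1)$. Let $f_1,\dots,f_k\ge0$ be bounded functions that do not decrease when a coordinate is replaced by $*$. Then*
$$\mathbb E\prod_if_i\ge\prod_i(\mathbb Ef_i^p)^{1/p}.$$

*Proof.* Taking the $L^p$ mean over one coordinate preserves the hypothesis, so by induction we may assume $n=1$. Normalize $f_i(*)=1$ and put $w=\sum_i(1-\mathbb Ef_i^p)$. We have $\prod f_i^p\ge(1-\sum(1-f_i^p))_+$. Jensen's inequality, conditionally on $\omega_1\ne*$, gives
$$\mathbb E\prod_if_i\ge\psi(w):=p+(1-p)y^{1/p},\qquad y=\Big(1-\frac w{1-p}\Big)_+.$$
By the weighted AM–GM inequality, $-p\psi'=y^{1/p-1}\le\psi$. Hence $\psi(w)\ge e^{-w/p}\ge\prod_i(\mathbb Ef_i^p)^{1/p}$. ∎

### Proof of Theorem 3(b)

We adapt the exploration of [12]. Realize the closing as follows. Each cell $v$ sends an independent bit to each cell of $B_1(v)$, and a cell is closed if it receives a 1. The parameter of the bits is chosen to give closing probability $t$.

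Put $\omega_v=*$ if all bits sent by $v$ equal 1, an event of probability $p>0$. Otherwise let $\omega_v$ consist of $\xi_v$ and these bits. The subgraph of $\Gamma_t$ on $S$ is a function of $\omega$ on $B_1(S)$. Setting $\omega_v=*$ closes $B_1(v)$ and changes nothing else.

**Step 1: reaching a seed.** For $m<n$, let $U_n$ be the set of cells of $\partial B_n$ connected to $B_m$ inside $B_n$. It depends only on $\omega$ in $B_{n+1}$. If $\omega=*$ at all cells of $\partial B_{n+2}$ within distance 2 of $U_n$, then $U_{n+1}=\emptyset$. Therefore
$$p^{5^dk}\,\mathbb P(1\le|U_n|\le k)\le\mathbb P(U_n\ne\emptyset,\ U_{n+1}=\emptyset).$$
The events on the right are disjoint, so their probabilities tend to zero.

The boundary $\partial B_n$ is the union of the $d2^d$ symmetric images of $\{n\}\times[0,n]^{d-1}$, which we call *facets*. Apply Lemma 4 to the indicators of $\{|U_n\cap Q|\le k\}$ over all facets $Q$. By symmetry, for every $k$,
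$$\limsup_n\mathbb P(|U_n\cap Q|\le k)\le\mathbb P(B_m\not\leftrightarrow\infty)^{p/(d2^d)}.$$
The right side tends to zero as $m\to\infty$, by ergodicity.

A *layer* is an independent family of radius-4 hubs of density $\eta'=\eta/(4\cdot9^d)$. A cell $z$ is a *seed* of a layer if the layer has a hub at every cell of $B_m(z)$. For fixed $m$, any large enough set of cells contains a seed with probability close to 1. Given $\varepsilon_2>0$, we can therefore choose $m$, then $k$, then $n\ge m+4$, so that for every facet $Q$,
$$\mathbb P(\Gamma_t\text{ has a path in }B_n\text{ from }B_m\text{ to a seed in }Q)\ge1-\varepsilon_2.\tag{2}$$

**Step 2: exploration.** Let $W'=\{x\in\mathbb Z^d:B_{5n}(nx)\subset W\}$. Give each $x\in W'$ two independent layers on $B_{4n}(nx)$. Each cell lies in at most $9^d$ of these boxes, so the total hub density is at most $\eta/2$.

Start from $z_0$ with $B_{6n}(z_0)\subset W$. Declare good a site $x_0\in W'$ with $z_0\in B_n(nx_0)$. At each stage, the *cluster* consists of the vertices connected to $B_m(z_0)$ in $W$ by $\Gamma_t$ and the layers used so far. Let $J$ be the set of cells it meets. Exploring the cluster reveals $\omega$ only on $B_2(J)$, and the other variables remain i.i.d.

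Each good site $x$ will have a cell $z\in B_n(nx)$ with $B_m(z)\subset J$. Pick an untested nearest neighbour $x'\in W'$ of such a site. There is a facet $Q$ with $z+Q\subset B_n(nx')$: move in direction $x'-x$, and choose the other signs to point from $z$ towards $nx$. Add the two layers of $x'$ and update the cluster. Declare $x'$ good if $J$ now contains $B_m(z')$ for some $z'\in B_n(nx')$.

We bound the conditional probability of failure. Below, $J$ is the set before the update, and seeds refer to the first new layer. If a seed lies in $(z+Q)\cap B_3(J)$, its hubs join the cluster and the test succeeds.

Let $\Theta$ be the set of cells at distance 4 from $J$ that are connected by $\Gamma_t$, inside $B_n(z)\setminus B_3(J)$, to a seed in $z+Q$. Consider
$$\mathcal E=\{\text{no seed lies in }(z+Q)\cap B_3(J),\ |\Theta|\le k'\}.$$
Neither $\mathcal E$ nor $\Theta$ depends on $\omega$ in $B_2(J)$. We may thus compute the probability of $\mathcal E$ under the unconditioned law, with $J$ fixed.

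Suppose that $\mathcal E$ holds and that $\omega=*$ on $B_2(J)\cap B_2(\Theta)$. Then every cell of $B_3(J)$ adjacent to $\Theta$ is closed. A path in $B_n(z)$ from $B_m(z)$ to a seed in $z+Q$ would have to use such a cell at its last visit to $B_3(J)$, so there is no such path. By (2), $\mathbb P(\mathcal E)\le\varepsilon_2p^{-5^dk'}$.

If the second layer has a hub centred in $\Theta$, the test succeeds. The conditional failure probability is therefore at most
$$\varepsilon_2p^{-5^dk'}+(1-\eta')^{k'}.$$
Choosing $k'$ and then $\varepsilon_2$ makes this smaller than any prescribed $\varepsilon_1$.

**Step 3: joining two explorations.** The good sites dominate the cluster of $x_0$ in Bernoulli percolation on $W'$ with parameter $1-\varepsilon_1$. For small $\varepsilon_1$, (T4) and Markov's inequality show that they cover two thirds of $W'$ with probability at least $1-\varepsilon/3$.

The same bound holds from any other starting cell. With probability at least $1-2\varepsilon/3$, the two clusters therefore both meet $B_n(nx)$ for a third of all $x\in W'$. Add independent hubs of density $\eta/2$. As $W$ grows, with probability tending to one these hubs fill one of those boxes, which joins the clusters. ∎

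## 3. A finite-range approximation of the SINR graph

Put $s=\tau\gamma/(1+\tau\gamma)$, $\nu=N/\gamma$ and $T_y=\sum_{z\ne y}P_{zy}$. Then $\mathrm{SINR}(x\to y)>\tau$ is equivalent to
$$P_{xy}>s(\nu+T_y),$$
and we say that $y$ *hears* $x$. Write $G(s)$ for the SINR graph and $s_c$ for its critical value. Each user hears fewer than $1/s$ others.

The *core* $\widehat G(s)$ is the subgraph induced by the users that hear at least two others. It contains the interior vertices of every self-avoiding path.

Fix $0<s_2<s_1<s_0<1/2$ and $\beta\in(d,\alpha)$, and put $\varepsilon_0=\frac\nu3\min(s_0-s_1,s_1-s_2)$. For integers $K,L$, let $M=KL^d$ and identify cell $v$ with $Lv+[0,L)^d$.

**In Sections 3 and 4, the constants $c,C$ do not depend on $K$ or $L$.** "Large $K$ and $L$" means $K\ge K_0$ and $L\ge L_0(K)$.

Let $n_i$ be the number of users in the unit cube $i$, and order these users uniformly at random. Let $N_v$ be the number of users in cell $v$. We define a subset $X'\subset X$ and modified powers $V_{zy}\le P_{zy}$.

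**Without fading.** Fix $M_0$ with $s_2(M_0-1)\min_{r\le\sqrt d}\ell(r)\ge1$. Users in a unit cube with at least $M_0$ users then hear nobody at any level $s\ge s_2$. A cell is *crowded* if $N_v>M$. In crowded cells, $X'$ keeps only the first $M_0$ users of each unit cube. Put $V_{zy}=P_{zy}$.

**With fading.** A cell is *crowded* if $\sum_i\max(n_i,1)>M$, where the sum is over its unit cubes. The set $X'$ omits all users of crowded cells.

Let $g(r)=c(1+r)^{-\beta}$, with $c$ so small that $\sum_zg(|z-y|)\le1$ for every $y$ whenever there is at most one $z$ in each unit cube. Call $z$ *silent at $y$* if it is the first user of its unit cube and $P_{zy}\le\varepsilon_0g(|z-y|)$. Put $V_{zy}=0$ in that case, and $V_{zy}=P_{zy}$ otherwise.

**The graph $H$.** In both cases each cell contains at most $M$ users of $X'$. For $y\in X'$, let $T'_y$ be the sum of $V_{zy}$ over users $z\in X'\setminus\{y\}$ in cells adjacent to that of $y$. In $H(s)$, the user $y$ hears such a user $x$ if
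$$P_{xy}>s(\nu+T'_y).$$
Edges and the core $\widehat H(s)$ are defined as before. Both are local graphs: take $\xi_v$ to consist of the users of $X'$ in $v$ and their incoming fadings, indexed by the labels of potential transmitters. Closing a cell deletes vertices but does not change who hears whom.

The silent powers at a receiver sum to at most $\varepsilon_0<s_1\nu$. So for $s\ge s_1$, silent users are not heard and degrees in $H(s)$ are less than $1/s$.

Put $N_v^*=N_v1\{v\text{ is crowded}\}$. Given $X'$ and the fadings used by $H$, these variables are independent. For any prescribed $A$ and large $K$,
$$\mathbb P(N_v^*\ge t\mid X')\le e^{-A\max(t,M)}\qquad(t>0).\tag{3}$$
Indeed, a crowded cell has $N_v\ge M/2$, and $\mathbb P(N_v\ge t)\le(e\lambda L^d/t)^t$. The conditioning costs a factor of at most $e^{CL^d}$, because each vector of counts that $X'$ can have in a crowded cell has Poisson probability at least $e^{-CL^d}$.

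**Proposition 5.** *Let $\Gamma=H(s_1)$ without fading and $\Gamma=\widehat H(s_1)$ with fading. There are $K,L$ and $\delta\in(0,1/6)$ such that*
$$\widehat G(s_0)\preceq\Gamma_{2\delta}\qquad\text{and}\qquad\Gamma_\delta\preceq G(s_2).$$
*With fading, also $\Gamma_{2\delta}\oplus\eta\preceq G(s_2)$ for some $\eta>0$.*

The principle is that each local modification below costs a factor $e^{CM}$. The defects of the approximation have probability $e^{-AM}$, where $A$ is as large as we wish.

## 4. Proof of Proposition 5

### 4.1 Neglected interference is absorbed by closing cells

**Lemma 6.** *Fix $C_0>0$ and put $\delta=e^{-C_0M}$. For large $K$ and $L$ there is a coupling with the following properties. Cells are closed independently with probability $\delta$, independently of $X'$ and the fadings used by $H$. Every $y\in X'$ in an open cell satisfies*
$$T_y\le T_y'+2\varepsilon_0.$$
*In particular, $H(s_1)_\delta\subset G(s_2)$.*

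*Proof.* Condition on $X'$ and the fadings used by $H$. It suffices to dominate the set of cells where the inequality fails by a Bernoulli set of density $\delta$.

Let $a_k=c2^{-k(\beta-d)/2}$, with $\sum_{k\ge0}a_k=1$. Let $E_{v,k}$ be independent exponential variables of rate $AMa_k/2$. By (3) we can couple so that $2N_v^*/M\le\min_kE_{v,k}$.

Call a dyadic cube $Q$ of cells, of side $2^k$, *heavy* if $\sum_{v\in Q}E_{v,k}\ge2^{k\beta}$. These events are independent over all cubes and all scales. Put $\delta_k=\delta3^{-d}2^{-k-2}$. For large $A$, Chernoff's bound gives
$$\mathbb P(Q\text{ is heavy})\le\big(2\exp(-cAM2^{k(\beta-d)/2})\big)^{|Q|}\le\delta_k^{3^d|Q|}.$$

Let $3Q$ be the concentric cube of triple side. Attach an independent Bernoulli$(\delta_k)$ bit to each pair $(Q,v)$ with $v\in3Q$. We can couple so that all bits of a heavy cube equal 1. Each cell carries $3^d$ bits at each scale. Hence the union $\mathcal U$ of the tripled heavy cubes is dominated by a Bernoulli set of density $\sum_k3^d\delta_k=\delta/2$.

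Let $v\notin\mathcal U$. No cell adjacent to $v$ is crowded, since crowded cells are heavy at scale 0. Also $B_{2^k}(v)$ is covered by $3^d$ cubes of side $2^k$ that are not heavy, so it contains at most $CM2^{k\beta}$ users. Thus, for $y$ in $v$, the sum of $\ell(|z-y|)$ over users in non-adjacent cells is at most
$$\sum_{k\ge1}CM2^{k\beta}(2^kL)^{-\alpha}\le CML^{-\alpha}.$$

The corresponding fadings have not been used. Since $F$ has an exponential moment, Chernoff's bound with parameter $cL^\alpha$ applies. The probability that some user in $v$ receives more than $\varepsilon_0$ from non-adjacent cells is at most
$$M\exp(CM-c\varepsilon_0L^\alpha)\le\delta/2$$
for large $L$. These events are conditionally independent over $v$. Silent users contribute at most another $\varepsilon_0$. ∎

### 4.2 Lowering the threshold pays for closing cells

**Lemma 7.** *There is $C_0$ such that the following hold with $\delta=e^{-C_0M}$, for large $K$ and $L$.*

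*(a) With fading, $\widehat H(s_0)\oplus q\preceq\widehat H(s_1)_{3\delta}\oplus q$ for every $q$.*

*(b) Without fading, $H(s_0)\preceq H(s_1)_{3\delta}$.*

Fix a connection event $\mathcal A$ in a box $W$. We treat the cells of $W$ one at a time and show that no step decreases $\mathbb P(\mathcal A)$.

*Proof of (a).* We first show that, given $X'$, any user $y$ hears nobody in $H(s_1)$ with probability at least $c$. Put $a_z=\ell(|z-y|)\le1$ and $a=\sum_za_z$, summing over users in adjacent cells.

If $a$ exceeds a large constant, Chebyshev's inequality shows that, with probability at least $1-C/a$,
$$\sum_zP_{zy}\ge\tfrac12a\,\mathbb EF\qquad\text{and}\qquad\max_zP_{zy}\le\tfrac12s_1a\,\mathbb EF.$$
Then $y$ hears nobody, because $\nu+T'_y\ge\sum_zP_{zy}$. For bounded $a$, use instead $\prod_z\mathbb P(a_zF\le s_1\nu)\ge e^{-Ca}$.

At the step for cell $v$, lower the level of its receivers from $s_0$ to $s_1$, and close $v$ with probability $3\delta$. Condition on everything except the closing bit of $v$ and the fadings into its users. We may assume that $\mathcal A$ fails when $v$ is closed.

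Let $E_0\subset E_1$ be the sets of fading vectors for which $\mathcal A$ holds with $v$ open, at levels $s_0$ and $s_1$ respectively. The first paragraph gives $1-\mathbb P(E_1)\ge c^M$.

Changing each fading by at most $h=\varepsilon_0/(3^dM)$ decreases a signal by at most $\varepsilon_0$. It increases $T'_y$ by at most $2\varepsilon_0$, allowing for users that cease to be silent. Since $3\varepsilon_0\le(s_0-s_1)\nu$, the set $E_1$ contains the $h$-neighbourhood of $E_0$. By (T5),
$$\mathbb P(E_1)\ge(1+e^{-CM})\,\mathbb P(E_0).$$
Thus $(1-3\delta)\mathbb P(E_1)\ge\mathbb P(E_0)$ if $C_0$ is large. ∎

*Proof of (b).* At the step for $v$, lower the levels of all receivers in $B_1(v)$ by $\sigma=(s_0-s_1)/3^d$, and close $v$ with probability $3\delta$. Levels never fall below $s_1$.

Condition on everything outside $v$. Let $\mu$ be the Poisson law in $v$, restricted to configurations with at most $M$ users. By (3), the law of $X'$ in $v$ lies between $\mu$ and $2\mu$.

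For $r\in[0,1]$, let $E_r$ be the set of configurations for which $\mathcal A$ holds with $v$ open and the levels lowered by $r\sigma$. Let $E^-\subset E_1$ be the corresponding set with $r=1$ and $v$ closed. It suffices to prove
$$\mu(E_1\setminus E^-)\le e^{CM}\mu(E_1\setminus E_0).\tag{4}$$

Let $\mu_n$ be the law of $n\le M$ independent uniform points in $v$. Since $\log\ell$ is Lipschitz, moving each point by at most a small constant takes $E_0$ into $E_1$. Put $\Delta_n=\mu_n(E_1\setminus E_0)$. By (T5), $\mu_n(E_0)\mu_n(E_1^c)\le CL^2\Delta_n$. These two probabilities and $\Delta_n$ sum to 1, so
$$\min\{\mu_n(E_1),\mu_n(E_0^c)\}\le CL^2\Delta_n.\tag{5}$$

Call a configuration *hidden* if all its users lie in the concentric cube of side $L/2$. This has $\mu_n$-probability at least $2^{-dM}$. Edges have bounded length, so hidden users have no edges to other cells. They add at most $CML^{-\alpha}\le\sigma\nu/2$ to the interference outside $v$.

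If the empty configuration is not in $E_{1/2}$, then no hidden configuration is in $E_0$. By (5), $\mu_n(E_1)\le e^{CM}\Delta_n$ for all $n$, and (4) follows.

Otherwise every hidden configuration is in $E_1$, and (5) gives $\mu(E_0^c)\le e^{CM}\mu(E_1\setminus E_0)$. It remains to show that
$$\mu((E^-)^c)\le e^{CM}\mu(E_0^c).\tag{6}$$

Fix a small $\rho>0$. In each unit cube of $v$, delete the last $\lfloor\rho n_i\rfloor$ users and add $M_0$ uniform ones. For large $K$ the new total is at most $(1-\rho)M+(M_0+1)L^d\le M$. Now the users in $v$ hear nobody. Every outside receiver retains a fraction at least $1-C\rho\ge1-\sigma$ of its interference. Hence this operation maps $(E^-)^c$ into $E_0^c$.

The map on counts is at most two-to-one in each unit cube. It changes each Poisson probability by a factor of at most $e^{C(n_i+1)}$, and positions remain uniform. So the image of $\mu$ has density at most $e^{CM}$ with respect to $\mu$, which proves (6). ∎

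### 4.3 Crowded cells and long edges are absorbed by hubs

**Lemma 8.** *With fading, fix $A'>0$ and put $q_j=e^{-A'Mj^d}$. For large $K$ and $L$, $\widehat G(s_0)\preceq\widehat H(s_0)\oplus q$.*

*Proof.* At each crowded cell $v$, place a hub of radius $1+\lceil(N_v/M)^{1/d}\rceil$. Condition on the variables defining $H$. By (3), these hubs are independent over $v$, and radius $j$ occurs with probability at most $e^{-AM(j/3)^d}$. For large $A$, their edges are dominated by those of independent hubs with probabilities $q_j/2$.

For $j\ge2$, also place the hub $(v,j)$ if $P_{xy}>s_0\nu$ for some $y$ in $v$ and some $x$ in a cell $u$ at distance $j$, where $N_u,N_v\le Mj^d$. Given $X$ and the fadings used by $H$, these events are independent. For large $L$, each has probability at most
$$CM^2j^{3d}e^{-c(jL)^\alpha}\le q_j/2.$$

Suppose that a user in $v$ hears, in $G(s_0)$, a user in a cell $u$ at distance $j\ge2$. Then one of our hubs covers both $u$ and $B_1(v)$. It is $(v,j)$ if $N_u,N_v\le Mj^d$, and otherwise the hub of the crowded cell $u$ or $v$.

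Call a user in $v$ *exceptional* if it hears a user in a non-adjacent cell, or if a cell adjacent to $v$ is crowded. In either case a hub covers $B_1(v)$. So every edge of $G(s_0)$ at an exceptional user lies within a hub.

A non-exceptional user hears in $H(s_0)$ everybody it hears in $G(s_0)$. Replacing exceptional users by the virtual vertices of their cells therefore turns any path of $\widehat G(s_0)$ into a walk through the same cells in $\widehat H(s_0)$ with the hubs. ∎

### 4.4 Removing the hubs

**Lemma 9.** *With fading, let $\Gamma=\widehat H(s_1)$, $\delta=e^{-C_0M}$ and $q_j=e^{-A'Mj^d}$. If $A'$ is large in terms of $C_0$, then for large $K$ and $L$,*
$$\Gamma_{t+\delta}\oplus q\preceq\Gamma_t\qquad\text{for }t\in\{\delta,2\delta\}.$$

We need the following property of the fading. For fixed $u\ge0$ and $b>0$,
$$\mathbb P(t+u<F\le t+u+b)\ge c\,\mathbb P(F>t)\qquad(t\ge0).\tag{7}$$
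Log-concavity and the lower bound on $f$ force $(\log f)'\ge-C$, so $\mathbb P(F>t+u)\ge e^{-Cu}\mathbb P(F>t)$. Log-concavity of the tail gives $\mathbb P(F>t+u+b)\le\mathbb P(F>b)\mathbb P(F>t+u)$. Together these imply (7).

*Proof of Lemma 9.* Fix $\mathcal A=\{S\leftrightarrow S'\text{ in }W\}$. By monotone convergence we may restrict to finitely many hub radii. For $r\in[0,1]$, close cells with probability $t+r\delta$ and add hubs with probabilities $rq_j$. We show that
$$\mathbb P(\text{hub }(v,j)\text{ is pivotal})\le e^{CMj^d}\sum_{u\in B_{j+1}(v)}\mathbb P(\text{cell }u\text{ is pivotal}),\tag{8}$$
with $C$ independent of $A'$. For large $A'$ we have $\sum_jq_j(2j+3)^de^{CMj^d}\le\delta$. Russo's formula then shows that $\mathbb P(\mathcal A)$ is nonincreasing in $r$, which proves the lemma.

Put $D=B_j(v)\cap W$ and $D^+=B_{j+1}(v)$. Let $\mathcal Z$ be the event that $\mathcal A$ fails when the hub $(v,j)$ is removed and $D^+$ is closed. It holds whenever the hub is pivotal, and it does not depend on the users in $D$.

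Let $\mathcal B$ be the event that $\mathcal Z$ holds and that $\mathcal A$ holds without this hub. The hub is absent with probability at least $1/2$. By (1), it therefore suffices to show
$$\mathbb P(\text{hub }(v,j)\text{ is pivotal})\le e^{CMj^d}\,\mathbb P(\mathcal B).\tag{9}$$
We replace the hub by a chain of relays. Throughout, condition on the other hubs and on the closing bits outside $D$.

**Step 1: filling.** Given $X'=Y$, obtain $\widetilde Y$ by adding a uniform user to each empty unit cube of $D$. This makes no cell crowded.

The law of $\widetilde Y$ has density at most $e^{CL^d|D|}$ with respect to that of $X'$. Indeed, in one cell the all-ones count vector has probability $(\lambda e^{-\lambda})^{L^d}$. The probability of any other count vector is multiplied by at most $(1+1/\lambda)^{L^d}$. So it suffices to prove (9) with the left side conditioned on $X'=Y$ and the right side on $X'=\widetilde Y$.

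New users are first in their unit cubes, and $g(r)/\ell(r)\ge c(1+r)^{\alpha-\beta}$. The variable $F$ has an exponential tail and positive mass near zero. Hence, for every receiver $y$,
$$\mathbb P(\text{all new users are silent at }y)\ge c.\tag{10}$$

**Step 2: ports.** If the hub is pivotal, take a self-avoiding path from $S$ to $S'$ that uses it. The first and last vertices of the path in $D$ are distinct.

If the first vertex $y$ in $D$ is reached from $x$ by an edge of $\Gamma$, record the *edge port* $(x,y)$. Otherwise $y$ starts the path or is reached through another hub, and we record its cell as a *cell port*. Record the exit from $D$ in the same way. There are at most $(CMj^d)^4$ pairs of ports, so we may fix one pair.

Let $\mathcal O$ be the event that $\mathcal Z$ holds and both ports are supplied, in the following sense (with $S'$ in place of $S$ for the exit).

- For an edge port $(x,y)$: the user $x$ is connected to $S$ in $W\setminus D$, and $x$ hears $y$.
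- For a cell port: the cell lies in $S$, or another hub covers both it and a vertex connected to $S$ in $W\setminus D$.

The event $\mathcal O$ depends only on fadings into users outside $D$. Given the positions, different receivers are independent. So, given $Y$, the probability of pivotality with these ports is at most
$$\mathbb P(\mathcal O\mid Y)\prod_{\text{edge ports }(x,y)}\mathbb P(y\text{ hears }x\text{ and another user}\mid Y).\tag{11}$$

If the new users are silent at all receivers in $D^+\setminus D$, then what users outside $D$ hear is unchanged. By (10),
$$\mathbb P(\mathcal O\mid\widetilde Y)\ge e^{-CMj^d}\,\mathbb P(\mathcal O\mid Y).\tag{12}$$

**Step 3: the relay chain.** The set $D$ is a box, and $\widetilde Y$ meets each of its unit cubes. Choose distinct users $y_0,\dots,y_k$ in $D$, with $k\ge2$, $|y_i-y_{i+1}|\le C$, and at most two in each unit cube. For an edge port $(x,y)$ take $y_0=y$. For a cell port take $y_0$ in that cell. Choose $y_k$ likewise.

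Require each interior $y_i$ to hear $y_{i-1}$ and $y_{i+1}$. Require $y_0$ to hear $y_1$ and $x$ for an edge port, and $y_1$ and $y_2$ for a cell port. Impose the analogous requirement on $y_k$. If these requirements and $\mathcal O$ hold, and $D$ is open, then $\mathcal B$ holds. All these events are independent, and $D$ is open with probability at least $2^{-|D|}$.

**Step 4: hearing two users.** Consider the requirement that $y$ hear $x$ and $x'$, where $|x'-y|\le C$. Put
$$a=\ell(|x-y|),\qquad\kappa=\frac{s_1}{1-2s_1},\qquad\varphi(u)=\mathbb P(aF>\kappa u),\qquad R=\nu+T'_y-V_{xy}-V_{x'y}.$$
Fix $b>0$ with $2s_1(1+b)<1$. If both powers lie in $[\kappa R+a,\ \kappa R+(1+b)a]$, then both users are heard, because
$$s_1\big(R+2\kappa R+2(1+b)a\big)<\kappa R+a.$$
Apply (7) to the power from $x$, and the lower bound on $f$ to the power from $x'$. This gives
$$\mathbb P(y\text{ hears }x\text{ and }x'\mid\widetilde Y,R)\ge c\,a\,e^{-CR}\varphi(R).\tag{13}$$

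Except at edge ports, $a\ge c$ and $\varphi(R)\ge e^{-CR}$. By Jensen's inequality, the requirement at $y_i$ then has probability at least $c\exp(-C\sum_z\ell(|z-y_i|))$. Here $z$ ranges over the at most $CMj^d$ users in $D^+$. For each $z$ we have $\sum_i\ell(|z-y_i|)\le C$. These requirements therefore have joint probability at least $e^{-CMj^d}$.

**Step 5: edge ports.** Here $x$ may be far from $y$, and we must reuse the corresponding factor of (11). Let $x'$ be the neighbour of $y$ in the chain. We claim that, for every $x''\in Y\setminus\{x,y\}$,
$$\mathbb P(y\text{ hears }x,x'\mid\widetilde Y)\ge e^{-CM}\,\mathbb P(y\text{ hears }x,x''\mid Y).\tag{14}$$

Let $R_0$ be $\nu$ plus the contributions to $T'_y$ from $Y\setminus\{x,x',x''\}$. If $y$ hears $x$ and $x''$, neither is silent. The threshold $u=s_1(\nu+T'_y)$ then satisfies $u>s_1(R_0+2u)$, so $P_{xy}>u>\kappa R_0$. Thus the probability on the right of (14) is at most $\mathbb E\varphi(R_0)$.

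In $\widetilde Y$, require all new users other than $x'$ to be silent at $y$. If $x''\ne x'$, also require $P_{x''y}\le a$. This event is independent of $R_0$, has probability at least $ca^C$, and implies $R\le R_0+a$. By (7), $\varphi(R_0+a)\ge c\varphi(R_0)$. So by (13), the left side of (14) is at least
$$ca^C\,\mathbb E[e^{-CR_0}\varphi(R_0)]\ge ca^Ce^{-C\mathbb ER_0}\,\mathbb E\varphi(R_0).$$
Here we used that two decreasing functions of one variable are positively correlated, and then Jensen's inequality. Since $a\ge e^{-CL}$ and $\mathbb ER_0\le CM$, this proves (14).

There are at most $3^dM$ relevant choices of $x''$. Combining (11), (12), Step 4 and (14) gives (9). ∎

### 4.5 Conclusion of the proof

Choose $C_0$ by Lemma 7, then $A'$ by Lemma 9, and then $K$ and $L$ large. Lemma 6 gives $\Gamma_\delta\preceq G(s_2)$.

Without fading, the users of $X\setminus X'$ are isolated in $G(s_0)$, and edges have bounded length. So every edge of $G(s_0)$ belongs to $H(s_0)$. Lemma 7(b) gives $G(s_0)\preceq\Gamma_{3\delta}\preceq\Gamma_{2\delta}$.

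With fading, Lemmas 8, 7(a) and 9 give
$$\widehat G(s_0)\preceq\widehat H(s_0)\oplus q\preceq\Gamma_{3\delta}\oplus q\preceq\Gamma_{2\delta}.$$
With $\eta=q_4$, Lemma 9 also gives $\Gamma_{2\delta}\oplus\eta\preceq\Gamma_\delta\preceq G(s_2)$. ∎

## 5. Proofs of the main theorems

### Proof of Theorem 1

To see that $s_c>0$, apply Lemma 6 with any fixed levels. Take $L$ so large that a cell is open and meets $X'$ with probability close to 1. Then take $s$ so small that, with probability close to 1, every $y\in X'$ in the cell satisfies $P_{xy}>s(\nu+T'_y+2\varepsilon_0)$ for all other $x\in X'$ in adjacent cells. By (T3) and (T4), the cells with these properties percolate. Hence so does $G(s)$.

Suppose that $s_c>1/3$. Apply Proposition 5 with $1/3<s_1<s_0<\min(s_c,1/2)$. Then $\widehat G(s_0)$ percolates, and hence so does $\Gamma_{2\delta}$. This is impossible, since $\Gamma$ has degrees at most 2 and cells are closed independently. Thus $s_c\le1/3$, which means $\tau_c\le1/(2\gamma)$.

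Now let $s>s_c$, and choose $s_c<s_2<s_1<s_0<\min(s,1/2)$. By Proposition 5, $\Gamma_\delta$ does not percolate. Theorem 3(a) gives exponential decay for $\Gamma_{2\delta}$, and therefore for $\widehat G(s)$.

The probability that some user in $\Lambda_n$ has an edge longer than $n/4$ is at most $Cn^de^{-cn^\alpha}$. Otherwise, a path from $\Lambda_1$ to $\mathbb R^d\setminus\Lambda_n$ contains a path in the core from $\Lambda_{1+n/4}$ to $\mathbb R^d\setminus\Lambda_{3n/4}$. A union bound over its starting cell completes the proof. ∎

### Proof of Theorem 2

Fix $s<s_c\le1/3$, and write $\theta=\theta(s)$.

**Uniqueness.** Given $X$, the sets heard by different users are independent. Any set of at most three other users is, with positive probability, exactly the set heard by $y$. For a nonempty set, make its powers very large and nearly equal, and use $3s<1$. For the empty set, make all powers at most $s\nu$. We may thus prescribe what finitely many users hear while keeping probabilities positive.

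A *trifurcation* is a user whose removal splits its component into at least three infinite components. By the Burton–Keane argument [4], the number of trifurcations in $\Lambda_n$ is at most the number of edges leaving $\Lambda_n$. The latter has mean $O(n^{d-1})$, so almost surely there are no trifurcations.

Suppose that, with positive probability, deleting some finite set $Y$ of users leaves at least three infinite components. Choose an infinite self-avoiding path $y_i,y_i',\dots$ in each of three of them. Prescribe that:

- the users of $Y$ hear nobody;
- $y_1$ hears exactly $\{y_1',y_2,y_3\}$;
- $y_i$ hears exactly $\{y_i',y_1\}$ for $i=2,3$.

Then $y_1$ is a trifurcation, a contradiction. So deleting a finite set always leaves at most two infinite components.

By ergodicity, the number of infinite components is almost surely constant. If it were two, choose an infinite path in each, and let $y_1$ hear $\{y_1',y_2\}$ and $y_2$ hear $\{y_2',y_1\}$. This gives exactly one infinite component with positive probability, a contradiction. This proves (a). Denote the infinite component by $\mathcal C_\infty$.

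As in [11], uniqueness implies
$$\theta(s')\to\theta(s)\quad\text{as }s'\downarrow s.\tag{15}$$
Indeed, fix $s''\in(s,s_c)$. Each user of $\mathcal C_\infty$ is joined by a finite path to the infinite component of $G(s'')$. This path persists in $G(s')$ for $s'$ close to $s$.

**A giant component in a box.** We claim that, for every $\varepsilon>0$,
$$\mathbb P\big(\text{all but at most }\varepsilon n^d\text{ users of }\mathcal C_\infty\cap\Lambda_n\text{ are mutually connected in }\Lambda_n\big)\to1.\tag{16}$$

Apply Proposition 5 with $s=s_2<s_1<s_0<s_c$. The graph $\Gamma_{2\delta}$ percolates. By Theorem 3(b), $\Gamma_{2\delta}\oplus\eta$ is well connected, and hence so is $G(s)$.

Given $\varepsilon'>0$, take $m,r$ from the definition of well connected. Call a cell $z$ *regular* if:

- all finite components meeting $B_m(z)$ lie in $B_{r'}(z)$;
- all users of $\mathcal C_\infty$ in $B_m(z)$ are connected inside $B_{r'}(z)$.

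By uniqueness, $z$ is regular with probability at least $1-\varepsilon'$ if $r'\ge r$ is large.

Let $W$ be the largest box $B_k$ contained in $\Lambda_n$, and let $B_{r'}(z)\subset W$ be disjoint from $B_{r'}$. With probability at least $1-3\varepsilon'$, both $0$ and $z$ are regular and $B_m\leftrightarrow B_m(z)$ in $W$. In that case every user of $\mathcal C_\infty$ in cell $z$ belongs to the component in $W$ that contains $\mathcal C_\infty\cap B_m$.

By Cauchy–Schwarz, the expected number of users not accounted for is at most $C\sqrt{\varepsilon'}\,n^d+o(n^d)$, with $C$ independent of $\varepsilon'$. Markov's inequality gives (16).

**Renormalization.** Let $0<\varepsilon<\theta/3$. By (15), choose $s=s_2<s_1<s_0<s_c$ with $\theta(s_0)>\theta-\varepsilon$. We now use a new cell size. Apply Lemma 6 with $C_0=1$, keep $K$ fixed, and let $L\to\infty$. Call a cell $v$ *good* if:

1. all cells of $B_1(v)$ are open;
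2. $H(s_1)$ restricted to $B_1(v)$ has a component with at least $(\theta-\varepsilon)\lambda L^d$ users in each cell of $B_1(v)$;
3. at most $(\theta+\varepsilon)\lambda L^d$ users of $v$ lie in components of size at least $L$ of $H(s_1)$ restricted to $B_2(v)$.

With probability tending to one, all cells of $B_2(v)$ are open and not crowded, and $G(s_0)$ has no edge between non-adjacent cells of $B_2(v)$. On this event,
$$G(s_0)\subset H(s_1)\subset G(s)\quad\text{on }B_2(v).$$
Condition 2 then holds with probability tending to one, by (16) at level $s_0$ and the ergodic theorem. So does condition 3, by the ergodic theorem and because the fraction of users in finite components of size at least $L$ tends to zero.

The good cells have a range of dependence that does not depend on $L$. By (T3), they dominate Bernoulli percolation with parameter arbitrarily close to 1.

For adjacent good cells, the components in condition 2 share a user. This follows from condition 3, since $2(\theta-\varepsilon)>\theta+\varepsilon$. By condition 1, these components are subgraphs of $G(s)$. A connected set of good cells therefore carries a connected subgraph of $G(s)$. That subgraph lies in the 1-neighbourhood of the set and has at least $(\theta-\varepsilon)\lambda L^d$ users in each of its cells.

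Now (T4) gives (b). It also shows that, except with probability at most $e^{-cn^{d-1}}$, the box $\Lambda_n$ contains a component with at least
$$(1-2\varepsilon)(\theta-\varepsilon)\lambda|\Lambda_n|$$
users. The total number of users exceeds $(1+\varepsilon)\lambda|\Lambda_n|$ with probability at most $e^{-cn^d}$. Taking $\varepsilon$ small proves the upper bound in (c).

By Borel–Cantelli, $\limsup\Phi_n\le1-\theta$. The ergodic theorem, applied to users in components of size at most $k$ with $k\to\infty$, gives $\liminf\Phi_n\ge1-\theta$.

**The lower bound.** Divide $\Lambda_n$ into $k^d$ equal cubes, where $k^{-d}<1-b$. Given $X$, the probability that $P_{xy}\le s\nu$ for all users $x,y$ in different cubes is $e^{-Z}$, where
$$Z=-\sum_{x,y}\log\mathbb P\big(F\ell(|x-y|)\le s\nu\big)\le C\sum_{x,y}e^{-c|x-y|}.$$
The sums run over such pairs, so $\mathbb EZ\le Cn^{d-1}$.

For large $n$, with probability at least $1/2$, we have $Z\le4\mathbb EZ$ and every cube contains less than a fraction $1-b$ of the users. If, in addition, no edge joins different cubes, then $\Phi_n>b$. Hence $\mathbb P(\Phi_n>b)\ge\frac12e^{-Cn^{d-1}}$. ∎
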